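\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\EE{\mathcal{E}}
\def\Ob{\mathrm{Ob}}
\def\Iso{\mathrm{Iso}}
\def\Aut{\mathrm{Aut}}
\def\lrto{\longrightarrow}

\begin{document}
\title[A short proof of the generalized Reedy model structure]{A short proof of the existence of the generalized Reedy model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 18N40; Secondary 55U35}
\keywords{Generalized Reedy category, Quillen model category, retract argument}

\begin{abstract}We give a short proof of the theorem of Berger and Moerdijk that diagrams on a generalized Reedy category $\RR$, with values in an $\RR$-projective model category, form a model category. The usual proofs rest on a lemma about the effect of latching and matching objects on trivial (co)fibrations. We show that this lemma is not needed. Once the standard construction of lifts and factorizations is applied to $\RR^+$ and $\RR^-$ as well as to $\RR$, the theorem follows by adjunction and the retract argument.\end{abstract}

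\maketitle

\section*{Introduction.}

Diagrams on a Reedy category $\RR$ can be built one degree at a time. For a Quillen model category $\EE$, this leads to the model structure on $\EE^\RR$ due to Reedy \cite{Ree} and Kan, see \cite{Hi,Ho}. Berger and Moerdijk \cite{BM} proved that the objects of $\RR$ may be allowed to have automorphisms, provided that the categories $\EE^{\Aut(r)}$ carry projective model structures. Their theorem covers $\Gamma$-spaces, cyclic spaces and dendroidal spaces, among others.

The proof of such a theorem has two parts. The first is a routine induction on the degree, which constructs lifts and factorizations. It deals with maps whose relative latching maps are trivial cofibrations, whereas the axioms concern Reedy cofibrations which are pointwise weak equivalences. The second part shows that these two classes coincide, and likewise for fibrations. It is customarily deduced from the \emph{latching lemma}, which says that a map of the first class induces trivial cofibrations on latching objects, and from the corresponding lemma for matching objects.

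Most of the work goes into these two lemmas. Berger and Moerdijk make the latching and matching categories into generalized Reedy categories, identify their latching and matching objects by a projection formula for Kan extensions, and run a further induction \cite[Sections 3--4, Lemmas 5.3 and 5.5]{BM}. Riehl and Verity \cite{RV} in the strict case, and Riehl \cite{Ri} in general, use a presentation of the hom-bifunctor as a cell complex, together with a calculus of weighted colimits. Shulman \cite{Sh} obtains a more general theorem by iterated bigluing; there one has to show that the weights defining latching and matching objects are cofibrant. Cagne and Melli\`es \cite{CM} recast the inductive step in terms of Quillen bifibrations.

In this note we observe that the second part is a formal consequence of the first. Whether a map belongs to either of the two classes depends only on its restriction to $\RR^+$, so we may assume that $\RR=\RR^+$. Reedy fibrations are then just pointwise fibrations. Lifting against cofree diagrams gives one inclusion, and the retract argument gives the other. For fibrations one uses $\RR^-$ and free diagrams. Thus the second part involves no induction, no cell decomposition, no cofinality argument, and no computation of a latching or matching object other than one indexed by the empty category. The latching lemma becomes a corollary.

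The individual ingredients are well known. The first part (Lemmas \ref{extension}, \ref{lifting} and \ref{factorization}) is the classical Reedy induction, in the equivariant form used in \cite[Section 5]{BM}; we prove it in full. Restriction to $\RR^+$ and $\RR^-$ organizes Hovey's treatment of strict Reedy categories \cite[Sections 5.1--5.2]{Ho} (see also \cite{Ba}), although there the one-sided cases are themselves proved by the latching lemma. Cofree diagrams are the standard means of showing that projective cofibrations are pointwise cofibrations, see for instance \cite{Ga}, and the retract argument is used here as in the transfer of model structures, cf.\ \cite[Theorem 2.1.19]{Ho}. Closest in spirit is the work of Hess, K\c{e}dziorek, Riehl and Shipley \cite{HKRS}, who describe the generalized Reedy structure as induced from $\EE^{\RR^+}$ and from $\EE^{\RR^-}$. They assume $\EE$ to be accessible and rely on the theory of algebraic weak factorization systems. Our contribution is to combine the elementary ingredients so that neither such machinery nor the latching lemma is required.

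Section 1 fixes the definitions and states the theorem. Section 2 explains how diagrams and maps are extended from one degree to the next, and Section 3 proves the theorem. Section 4, on which the proof does not depend, recovers the latching lemma and comments on the hypotheses.

\section{Generalized Reedy categories.}

The notions in this section are those of \cite[Section 1]{BM}.

\begin{dfn}\label{basic}A \emph{generalized Reedy category} is a small category $\RR$ with a degree-function $d:\Ob(\RR)\to\NN$ and two subcategories $\RR^+,\RR^-$, each containing all objects, such that
\begin{enumerate}
\item[(i)]isomorphic objects have the same degree, and a non-invertible morphism raises the degree if it lies in $\RR^+$ and lowers it if it lies in $\RR^-$;
\item[(ii)]a morphism lies in both $\RR^+$ and $\RR^-$ if and only if it is invertible;
\item[(iii)]each morphism is a composite $uh$ with $u\in\RR^+$ and $h\in\RR^-$, and for two such factorizations $uh=u'h'$ there is an isomorphism $\theta$ with $h'=\theta h$ and $u=u'\theta$;
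\item[(iv)]for all $r,s$, the group $\Aut(s)$ acts freely on the hom-set $\RR^-(r,s)$.
\end{enumerate}\end{dfn}

Let $\RR^+(r)\subset\RR^+/r$ and $\RR^-(r)\subset r/\RR^-$ be the full subcategories on the non-invertible morphisms. The \emph{latching} and \emph{matching objects} of a diagram $X:\RR\to\EE$ are
$$L_r(X)=\varinjlim_{(u:s\to r)\in\RR^+(r)}X_s,\qquad M_r(X)=\varprojlim_{(h:r\to t)\in\RR^-(r)}X_t.$$
We denote the structure maps by $\iota_u:X_s\to L_r(X)$ and $\pi_h:M_r(X)\to X_t$. The group $\Aut(r)$ acts on these objects by $\theta\iota_u=\iota_{\theta u}$ and $\pi_h\theta=\pi_{h\theta}$, and the maps $X(u)$ and $X(h)$ assemble into equivariant maps $L_r(X)\to X_r\to M_r(X)$. A map of diagrams $f:X\to Y$ therefore has \emph{relative latching} and \emph{matching maps}
$$\ell_r(f):X_r\cup_{L_r(X)}L_r(Y)\lrto Y_r,\qquad m_r(f):X_r\lrto M_r(X)\times_{M_r(Y)}Y_r,$$
which are morphisms of $\EE^{\Aut(r)}$.

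Model categories are closed model categories in the sense of Quillen \cite{Qu}; factorizations need not be functorial. A model category $\EE$ is \emph{$\RR$-projective} if each $\EE^{\Aut(r)}$ has a model structure whose weak equivalences and fibrations are the equivariant maps which are such in $\EE$. In that case, a map $f$ of $\EE^\RR$ is a\vspace{1ex}

-- \emph{Reedy cofibration} if every $\ell_r(f)$ is a cofibration in $\EE^{\Aut(r)}$;

-- \emph{Reedy weak equivalence} if every $f_r$ is a weak equivalence;

-- \emph{Reedy fibration} if every $m_r(f)$ is a fibration.\vspace{1ex}

\begin{thm}[{\cite[Theorem 1.6]{BM}}]\label{model}For a generalized Reedy category $\RR$ and an $\RR$-projective model category $\EE$ having the relevant limits and colimits, these three classes of maps form a model structure on $\EE^\RR$.\end{thm}

Besides finite limits and colimits, the proof in Section 3 uses colimits of shape $\RR^+(r)$, limits of shape $\RR^-(r)$, powers $P^{\RR^+(s,r)}$ and copowers $\RR^-(r,s)\cdot P$. Remark \ref{limits} shortens this list.

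We need only two facts about model categories, cf.\ \cite[Lemmas 1.1.9 and 1.1.10]{Ho}. First, the cofibrations (resp.\ trivial cofibrations) are exactly the maps with the left lifting property with respect to the trivial fibrations (resp.\ fibrations), and dually. Second, there is the \emph{retract argument}, valid in any category: if $f=qj$ has the left lifting property with respect to $q$, then $f$ is a retract of $j$; if it has the right lifting property with respect to $j$, then it is a retract of $q$.

\section{Extending diagrams.}

Passing to a skeleton of $\RR$ changes $\EE^\RR$ and the categories $\RR^\pm(r)$ only up to equivalence, and the Reedy conditions at isomorphic objects are equivalent. We therefore assume from now on that \emph{$\RR$ is skeletal}.

Write $\RR_{<n}$ and $\RR_{\leq n}$ for the full subcategories on the objects of degree $<n$ and $\leq n$. By (i), the factorization (iii) of a morphism in one of these subcategories stays inside it. If $d(r)=n$, the objects $L_r(Z)$ and $M_r(Z)$ make sense for any diagram $Z$ on $\RR_{<n}$, and so does the map
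$$c_r:L_r(Z)\lrto M_r(Z),\qquad \pi_h\,c_r\,\iota_u=Z(hu).$$
This map is equivariant and natural in $Z$. If $Z$ is defined on $\RR_{\leq n}$, it is the composite $L_r(Z)\to Z_r\to M_r(Z)$.

\begin{lma}\label{extension}Let $n\in\NN$, and let $r$ range over the objects of degree $n$.
\begin{enumerate}
\item[(a)]Let $X,Y$ be diagrams on $\RR_{\leq n}$, and $\gamma$ a map between their restrictions to $\RR_{<n}$. A family of equivariant maps $\gamma_r:X_r\to Y_r$ extends $\gamma$ to $\RR_{\leq n}$ provided that the following diagrams commute:
$$\begin{CD}L_r(X)@>>>X_r@>>>M_r(X)\\@V{L_r(\gamma)}VV@V{\gamma_r}VV@VV{M_r(\gamma)}V\\L_r(Y)@>>>Y_r@>>>M_r(Y).\end{CD}$$
\item[(b)]Let $Z$ be a diagram on $\RR_{<n}$. Any family of factorizations
$$L_r(Z)\overset{a_r}\lrto Z_r\overset{b_r}\lrto M_r(Z)$$
of the maps $c_r$ in $\EE^{\Aut(r)}$ comes from an extension of $Z$ to $\RR_{\leq n}$.
\end{enumerate}\end{lma}

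\begin{proof}A morphism of $\RR^+_{\leq n}$ or $\RR^-_{\leq n}$ which is not in $\RR_{<n}$ is, for some $r$ of degree $n$, an automorphism $\theta$ of $r$, an object $u$ of $\RR^+(r)$, or an object $h$ of $\RR^-(r)$.

(a) By (iii), it suffices to check naturality for these three kinds of morphisms. It is expressed by equivariance, by the left square, and by the right square respectively.

(b) Define $Z(\theta)$ by the given action, and put $Z(u)=a_r\iota_u$ and $Z(h)=\pi_hb_r$. Since the maps $a_r\iota_u$ form a cocone and $a_r$ is equivariant, this makes $Z$ a functor on $\RR^+_{\leq n}$. Dually, $Z$ is a functor on $\RR^-_{\leq n}$, and the two functors agree on isomorphisms. For an arbitrary morphism of $\RR_{\leq n}$, factored as $uh$ according to (iii), put $Z(uh)=Z(u)Z(h)$. This is independent of the factorization by (iii), and agrees with the definitions already made on $\RR^\pm_{\leq n}$ and on $\RR_{<n}$.

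We claim that $Z(h)Z(u)=Z(hu)$ for any $u:s\to x$ in $\RR^+_{\leq n}$ and $h:x\to t$ in $\RR^-_{\leq n}$. If $u$ or $h$ is invertible, then both lie in $\RR^-$ or both lie in $\RR^+$, and the claim holds. Otherwise $s$ and $t$ have smaller degree than $x$. The claim is then functoriality on $\RR_{<n}$ if $d(x)<n$, and it is the equation $b_xa_x=c_x$ if $d(x)=n$.

Finally, given composable morphisms $u_2h_2$ and $u_1h_1$, factor $h_2u_1$ as $uh$. By the claim,
$$Z(u_2h_2)Z(u_1h_1)=Z(u_2)Z(u)Z(h)Z(h_1)=Z(u_2u)Z(hh_1)=Z(u_2h_2u_1h_1).$$
Hence $Z$ is a functor on $\RR_{\leq n}$.\end{proof}

\section{The Reedy model structure.}

A Reedy (co)fibration is \emph{trivial} if it is a Reedy weak equivalence. We call a Reedy cofibration $f$ \emph{strongly trivial} if all $\ell_r(f)$ are weak equivalences, and a Reedy fibration $g$ \emph{strongly trivial} if all $m_r(g)$ are weak equivalences. The first two lemmas are proved by induction on the degree, starting from the empty category $\RR_{<0}$.

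\begin{lma}\label{lifting}Let $f:A\to B$ and $g:Y\to X$ be maps in $\EE^\RR$. If each $\ell_r(f)$ has the left lifting property with respect to $m_r(g)$ in $\EE^{\Aut(r)}$, then $f$ has the left lifting property with respect to $g$.\end{lma}

\begin{proof}Let $\alpha:A\to Y$ and $\beta:B\to X$ satisfy $g\alpha=\beta f$, and suppose that a filler $\gamma:B\to Y$ has been found on $\RR_{<n}$. For $d(r)=n$, consider the square
$$\begin{CD}A_r\cup_{L_r(A)}L_r(B)@>>>Y_r\\@V{\ell_r(f)}VV@VV{m_r(g)}V\\B_r@>>>M_r(Y)\times_{M_r(X)}X_r\end{CD}$$
in $\EE^{\Aut(r)}$. The top map is given by $\alpha_r$ and $L_r(B)\to L_r(Y)\to Y_r$, and the bottom map by $B_r\to M_r(B)\to M_r(Y)$ and $\beta_r$. The square commutes because $\gamma$ is a filler on $\RR_{<n}$, $g_r\alpha_r=\beta_rf_r$, and $c_r$ is natural. Choose an equivariant diagonal $\gamma_r$. It satisfies $\gamma_rf_r=\alpha_r$ and $g_r\gamma_r=\beta_r$, as well as the condition of Lemma \ref{extension}(a). So $\gamma$ extends to a filler on $\RR_{\leq n}$.\end{proof}

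\begin{lma}\label{factorization}Every map $f:X\to Y$ in $\EE^\RR$ factors as a Reedy cofibration $j$ followed by a Reedy fibration $q$, where either one of the two may be required to be strongly trivial.\end{lma}

\begin{proof}Suppose that $X\overset{j}\to Z\overset{q}\to Y$ has been constructed on $\RR_{<n}$, and let $d(r)=n$. By naturality of $c_r$, the four maps
$$X_r\to M_r(X)\to M_r(Z),\qquad f_r,\qquad c_r:L_r(Z)\to M_r(Z),\qquad L_r(Z)\to L_r(Y)\to Y_r$$
define an equivariant map $X_r\cup_{L_r(X)}L_r(Z)\to M_r(Z)\times_{M_r(Y)}Y_r$. Factor it in $\EE^{\Aut(r)}$ as
$$X_r\cup_{L_r(X)}L_r(Z)\lrto Z_r\lrto M_r(Z)\times_{M_r(Y)}Y_r,$$
a cofibration followed by a fibration, with the required one trivial. Lemma \ref{extension}(b) extends $Z$ to $\RR_{\leq n}$, and Lemma \ref{extension}(a) extends $j$ and $q$, with $qj=f$. The two displayed maps are then $\ell_r(j)$ and $m_r(q)$.\end{proof}

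These lemmas hold for every generalized Reedy category, and we now apply them to $\RR^+$ and $\RR^-$. Each of these is a generalized Reedy category, with the same degrees and automorphism groups as $\RR$, and with structure given by the pair $(\RR^+,\Iso(\RR))$, resp.\ $(\Iso(\RR),\RR^-)$. By definition, restriction to $\RR^+$ does not change the maps $\ell_r(f)$, and restriction to $\RR^-$ does not change the maps $m_r(g)$.

\begin{lma}\label{cof}A Reedy cofibration $f$ is trivial if and only if it is strongly trivial.\end{lma}

\begin{proof}The statement concerns only the restriction of $f$ to $\RR^+$, so we may assume that $\RR=\RR^+$. Then all matching objects are terminal, and $m_r(g)=g_r$ for every map $g$.

Let $f$ be strongly trivial. Evaluation at $r$ has the right adjoint $P\mapsto P^{\RR(-,r)}$. For a fibration $p$ of $\EE$, each component of $p^{\RR(-,r)}$ is a product of copies of $p$, hence a fibration. By Lemma \ref{lifting}, $f$ has the left lifting property with respect to $p^{\RR(-,r)}$, and so $f_r$ has it with respect to $p$. Thus $f_r$ is a trivial cofibration of $\EE$, and $f$ is trivial.

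Conversely, let $f$ be trivial. By Lemma \ref{factorization}, $f=qj$ for a strongly trivial Reedy cofibration $j$ and a Reedy fibration $q$. We have just seen that $j$ is a Reedy weak equivalence, so each $m_r(q)=q_r$ is a trivial fibration. By Lemma \ref{lifting} and the retract argument, $f$ is a retract of $j$. Hence $\ell_r(f)$ is a retract of the weak equivalence $\ell_r(j)$.\end{proof}

The proof for fibrations is the mirror image, except for one step, which is our only use of axiom (iv).

\begin{lma}\label{fib}A Reedy fibration $g$ is trivial if and only if it is strongly trivial.\end{lma}

\begin{proof}We may assume that $\RR=\RR^-$. Then all latching objects are initial, and $\ell_r(f)=f_r$ for every map $f$.

Let $g$ be strongly trivial. Evaluation at $r$ has the left adjoint $P\mapsto\RR(r,-)\cdot P$. By (iv), an $\Aut(s)$-equivariant map out of $\RR(r,s)\cdot P$ is given by arbitrary maps out of $P$, one for each orbit of $\RR(r,s)$. So for a cofibration $i$ of $\EE$, the map $\RR(r,s)\cdot i$ has the left lifting property in $\EE^{\Aut(s)}$ with respect to all trivial fibrations. By Lemma \ref{lifting}, $g$ has the right lifting property with respect to $\RR(r,-)\cdot i$, and so $g_r$ has it with respect to $i$. Thus $g_r$ is a trivial fibration, and $g$ is trivial.

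Conversely, let $g$ be trivial. By Lemma \ref{factorization}, $g=qj$ for a Reedy cofibration $j$ and a strongly trivial Reedy fibration $q$. We have just seen that $q$ is a Reedy weak equivalence, so each $\ell_r(j)=j_r$ is a trivial cofibration in $\EE^{\Aut(r)}$. By Lemma \ref{lifting} and the retract argument, $g$ is a retract of $q$. Hence $m_r(g)$ is a retract of the weak equivalence $m_r(q)$.\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]The category $\EE^\RR$ inherits limits, colimits and the two-out-of-three property pointwise from $\EE$. The retract axiom holds because $f_r$, $\ell_r(f)$ and $m_r(f)$ are functorial in $f$. By Lemmas \ref{cof} and \ref{fib}, trivial and strongly trivial mean the same thing. The lifting axiom therefore follows from Lemma \ref{lifting}, and the factorization axiom is Lemma \ref{factorization}.\end{proof}

\section{Complements.}

The adjunction argument of Lemmas \ref{cof} and \ref{fib} makes no use of the representability of $\RR(-,r)$ and $\RR(r,-)$. It therefore gives the following.

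\begin{cor}\label{weights}Let $\RR$ and $\EE$ be as in Theorem \ref{model}, with $\EE$ complete and cocomplete.
\begin{enumerate}
\item[(a)]For any set-valued presheaf $W$ on $\RR^+$, the $W$-weighted colimit over $\RR^+$ takes (trivial) Reedy cofibrations to (trivial) cofibrations of $\EE$.
\item[(b)]For any set-valued functor $W$ on $\RR^-$ such that each $\Aut(s)$ acts freely on $W_s$, the $W$-weighted limit over $\RR^-$ takes (trivial) Reedy fibrations to (trivial) fibrations of $\EE$.
\end{enumerate}\end{cor}

\begin{proof}The weighted colimit is left adjoint to $P\mapsto P^W$, which takes (trivial) fibrations to pointwise ones. The weighted limit is right adjoint to $P\mapsto W\cdot P$, which by freeness takes (trivial) cofibrations to maps whose components are (trivial) cofibrations in the categories $\EE^{\Aut(s)}$. Now apply Lemmas \ref{cof} and \ref{fib}, and Lemma \ref{lifting} for $\RR^+$ and $\RR^-$.\end{proof}

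For the subpresheaf $\partial\RR^+(-,r)\subset\RR^+(-,r)$ of non-invertible morphisms, the weighted colimit is $L_r$, and (a) is the latching lemma. The lemma for matching objects follows from (b) in the same way. For $\RR=\RR^+$ and $W$ terminal, (a) is \cite[Corollary 1.7]{BM}.

\begin{rmk}\label{limits}The relevant limits and colimits are not listed in \cite{BM}. The proof of \cite[Lemma 5.3]{BM} uses that restriction along certain faithful functors of groupoids preserves cofibrations, and the usual reason for this is a right adjoint formed from products indexed by $\RR^+(s,r)$ with $d(s)<d(r)$. Our proof needs no powers beyond these, and no copowers.

Indeed, in Lemma \ref{cof} one may use $\partial\RR^+(-,r)$ instead of $\RR^+(-,r)$. The same argument shows that $L_r(f)$ is a trivial cofibration when $f$ is strongly trivial. Then $f_r$ is a weak equivalence, being a pushout of $L_r(f)$ followed by $\ell_r(f)$.

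In Lemma \ref{fib} the copowers are merely notation. For $i:P\to Q$ and $g:Y\to X$, the filler constructed there is a family of maps $\gamma_h:Q\to Y_s$, indexed by $h\in\RR^-(r,s)$, with $Y(w)\gamma_h=\gamma_{wh}$ for $w\in\RR^-$. The induction of Lemma \ref{lifting} obtains $\gamma_h$, for one $h$ in each $\Aut(s)$-orbit, by lifting $i$ against $m_s(g)$, and then puts $\gamma_{\theta h}=Y(\theta)\gamma_h$. This makes sense whether or not the copowers exist.\end{rmk}

\begin{rmk}Both inductions pass from $\RR_{<n}$ to $\RR_{\leq n}$, so the proof applies unchanged to degree-functions with values in any well-ordered set, as in \cite[Remark 1.5]{BM}. If the categories $\EE^{\Aut(r)}$ have functorial factorizations, then the factorizations of Lemma \ref{factorization} are functorial too, by Lemma \ref{extension}(a).\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ba}C. Barwick, \emph{On Reedy model categories}, arXiv:0708.2832.

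\bibitem{BM}C. Berger and I. Moerdijk, \emph{On an extension of the notion of Reedy category}, Math. Z. \textbf{269} (2011), 977--1004; arXiv:0809.3341.

\bibitem{CM}P. Cagne and P.-A. Melli\`es, \emph{On bifibrations of model categories}, arXiv:1709.10484.

\bibitem{Ga}P. Gaucher, \emph{C-direct categories and branching spaces}, arXiv:2606.20409.

\bibitem{HKRS}K. Hess, M. K\c{e}dziorek, E. Riehl and B. Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017), 324--369; arXiv:1509.08154.

\bibitem{Hi}P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. \textbf{99}, Amer. Math. Soc., 2003.

\bibitem{Ho}M. Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

\bibitem{Qu}D. G. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. \textbf{43}, Springer, 1967.

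\bibitem{Ree}C. L. Reedy, \emph{Homotopy theory of model categories}, unpublished manuscript, 1974.

\bibitem{Ri}E. Riehl, \emph{Inductive presentations of generalized Reedy categories}, unpublished notes.

\bibitem{RV}E. Riehl and D. Verity, \emph{The theory and practice of Reedy categories}, Theory Appl. Categ. \textbf{29} (2014), 256--301.

\bibitem{Sh}M. Shulman, \emph{Reedy categories and their generalizations}, arXiv:1507.01065.

\end{thebibliography}

\end{document}
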